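\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\RM{\mathbb{R}}
\def\CM{\mathbb{C}}
\def\HM{\mathbb{H}}
\def\ZM{\mathbb{Z}}
\def\la{\langle}
\def\ra{\rangle}
\def\lr{\,\lrcorner\,}
\def\OO{\mathrm{O}}
\def\SO{\mathrm{SO}}
\def\SU{\mathrm{SU}}
\def\UU{\mathrm{U}}
\def\Sp{\mathrm{Sp}}
\def\Spin{\mathrm{Spin}}
\def\G{\mathrm{G}}
\def\F{\mathrm{F}}
\def\E{\mathrm{E}}
\def\so{\mathfrak{so}}
\def\su{\mathfrak{su}}
\def\kk{\mathfrak{k}}
\def\mm{\mathfrak{m}}
\def\gl{\mathfrak{g}}
\def\an{\mathfrak{a}}
\def\HH{\mathcal{H}}
\def\VV{\mathcal{V}}
\def\XX{\mathcal{X}}
\def\vol{\mathrm{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

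\title[Cross products of higher degree and Killing forms]{Generalized vector cross products of higher degree and Killing forms in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\neq16$ we classify the forms of degree $p\ge4$ on $\RM^n$ whose contractions with unit vectors all lie in one $\OO(n)$-orbit. We deduce that on a compact Riemannian manifold with negative sectional curvature and of dimension different from $16$, every Killing form, of any degree, is parallel. No pinching is assumed. In degrees $p\ge4$ it is enough that the geodesic flow has a dense orbit.
\end{abstract}

\maketitle

\section{Introduction}

Vector cross products with any number of arguments were classified by Brown and Gray \cite{BrG}. Barberis, Moroianu and Semmelmann \cite{BMS} enlarged this class in the case of two arguments. They considered the $3$-forms $\tau$ on $\RM^n$ whose contractions $X\lr\tau$ with unit vectors lie in a single $\OO(n)$-orbit, and showed that these occur only for $n=3,6,7$. This article is about forms of higher degree with the same property.

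Every form fixed by a group acting transitively on the unit sphere is an example. Theorem \ref{class} below says that for $n\ne16$ there are no others in degree at least $4$.

Our interest in this question comes from Killing forms, that is, differential forms whose covariant derivative is totally skew-symmetric (cf. \cite{Se}). We summarize what is known about them on compact manifolds of negative sectional curvature.

Killing $1$-forms vanish by Bochner's theorem. By \cite{BMS}, Killing $2$-forms and $3$-forms are parallel, and the latter vanish for $n\ge4$. In arbitrary degree, the Weitzenb\"ock formula gives parallelism if the curvature operator is non-positive (cf. \cite{ST}). Further cases follow from the ergodicity of the frame flow, which forces $X\lr\tau$ to be $\SO(n-1)$-invariant (see \cite{CLMS2} for the link with Killing forms). Ergodicity was proved by Brin and Gromov \cite{BG} for odd $n\neq7$, by Ceki\'c, Lefeuvre, Moroianu and Semmelmann \cite{CLMS} under explicit pinching conditions, and recently by H.~Zhang and S.~Zhang \cite{ZZ} for all strictly $\frac14$-pinched metrics. Brin conjectured that it holds whenever the holonomy is $\SO(n)$. To our knowledge this is open, and so was the question of Killing forms of higher degree for general negatively curved metrics in even dimensions.

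We prove the following for connected manifolds of dimension $n\ne16$:
\begin{itemize}
\item If $M$ is compact with negative sectional curvature, then every Killing form on $M$ is parallel (Theorem \ref{main}). Thus non-zero Killing forms of degree $0<p<n$ exist only if $M$ is locally K\"ahler or quaternion-K\"ahler, and never in odd degree (Corollary \ref{hol}).
\item If the geodesic flow of $M$ has a dense orbit, then every Killing form of degree $p\ge4$ is parallel, with no assumption on the curvature (Corollary \ref{dense}).
\end{itemize}
In dimension $16$ our method leaves the degrees $4\le p\le12$ open (Remark \ref{sixteen}).

The proof starts from the fact that the stabilizer of $X\lr\tau$ reduces the structure group of $S^{n-1}$, an idea due to Gromov \cite{Gr} and also used in \cite{BG,BHJM,CLMS}. The theorems of Adams, Leonard and \v Cadek--Crabb then provide a large simple factor of this stabilizer (Section \ref{top}). The main new step is to show that this factor fixes $\tau$ itself (Section \ref{alg}).

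\section{Generalized vector cross products of higher degree}

Let $V$ be a Euclidean space of dimension $n$. We identify vectors with $1$-forms and $\Lambda^2V$ with $\so(V)$, which acts on forms by
$$(X\wedge Y)\cdot\gamma=Y\wedge(X\lr\gamma)-X\wedge(Y\lr\gamma).$$
For a subspace $F\subset V$, the \emph{$F$-degree} is the degree in the first factor of $\Lambda V=\Lambda F\otimes\Lambda F^\perp$. We often use that a non-zero $s$-form has at least $s$ linearly independent contractions with vectors.

\begin{definition}
A non-zero form $\tau\in\Lambda^pV$ is a \emph{generalized vector cross product of degree $p$} if the forms $X\lr\tau$, for $|X|=1$, lie in a single $\OO(V)$-orbit.
\end{definition}

For $p=3$ this is the definition of \cite{BMS}. Summing over an orthonormal basis gives
\begin{equation}\label{norm}
|X\lr\tau|^2=\tfrac pn|\tau|^2|X|^2,\qquad\forall\ X\in V.
\end{equation}

\begin{example}\label{ex}
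The following groups $G$ act transitively on the unit sphere, so their non-zero invariant forms of positive degree are generalized vector cross products.
\begin{itemize}
\item $\Sp(m)$, for $n=4m$. The invariant forms are the polynomials in the three K\"ahler forms.
\item $\SU(m)$, for $n=2m$ with $m$ odd. They are spanned by the powers of the K\"ahler form and the real and imaginary parts of the complex volume form.
\item $\G_2$, for $n=7$. There is one in each of the degrees $0,3,4,7$.
\end{itemize}
\end{example}

\begin{theorem}\label{class}
Let $\tau$ be a generalized vector cross product of degree $p$, where $4\le p<n$ and $n\ne16$.

$(i)$ The form $\tau$ is invariant under a group $G$ conjugate in $\OO(V)$ to one of those in Example \ref{ex}.

$(ii)$ If $X$ is a unit vector and $\tau'$ is a generalized vector cross product with $X\lr\tau'=X\lr\tau$, then $\tau'$ is invariant under the isotropy group $G_X$.
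\end{theorem}

The proof ends in Section \ref{alg}. Until then we fix $\tau$ with $4\le p<n$ and a unit vector $X$, and we write
$$U:=X^\perp,\qquad\tau=X\wedge u+\beta,\qquad u\in\Lambda^{p-1}U,\quad\beta\in\Lambda^pU.$$
Let $H$ be the identity component of the stabilizer of $u$ in $\SO(U)$. We will need the $H$-modules
$$T:=\so(U)\cdot u,\qquad W:=\{b\in\Lambda^pU\ |\ Y\lr b\in T,\ \forall\ Y\in U\}.$$

\begin{lemma}\label{basic}
The identity component $P$ of $\{g\in\SO(V)\ |\ X\lr g^{-1}\tau=u\}$ is a principal $H$-subbundle of $\SO(V)\to S^{n-1}$, $g\mapsto gX$. Its tangent space at the identity is $\mm:=\{A\ |\ X\lr(A\cdot\tau)=0\}$. There is a linear map $Y\mapsto\eta_Y$ from $U$ to $\so(U)$ with $X\wedge Y+\eta_Y\in\mm$, and
\begin{gather}
Y\lr\beta=\eta_Y\cdot u,\qquad\forall\ Y\in U,\label{first}\\
A\cdot\tau\in W,\qquad\forall\ A\in\mm.\label{second}
\end{gather}
\end{lemma}

\begin{proof}
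If $g\in\OO(V)$ maps $u$ to $X'\lr\tau$, then $gX$ and $X'$ both lie in the kernel of $X'\lr\tau$. Composing with a reflection of this kernel, we may assume $gX=X'$. So $X'\mapsto(X',X'\lr\tau)$ maps the sphere into one $\SO(V)$-orbit. The set in the statement is the pull-back of the principal bundle $\SO(V)$ over this orbit. Since $S^{n-1}$ is simply connected, $P$ has fibre $H$.

The space $\mm$ contains the tangent space of $P$, and the kernel of $A\mapsto AX$ on $\mm$ is the Lie algebra of $H$. Hence the two spaces coincide, and $\eta$ exists. The relation $(AX)\lr\tau=A\cdot u$ for $A=X\wedge Y+\eta_Y$ is \eqref{first}; in particular $\beta\in W$. Applied to $g^{-1}\tau$, this gives $g^{-1}\tau-X\wedge u\in W$ for all $g\in P$. Differentiating yields \eqref{second}.
\end{proof}

We will twice use Leonard's theorem \cite{Le}: for even $d\ne6$, the structure group of $S^d$ does not reduce to a proper closed connected subgroup of $\SO(d)$. We also use the list of connected groups acting transitively on spheres \cite[7.13]{Be}.

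\begin{lemma}\label{low}
Theorem \ref{class} holds if $n-p\le3$, if $(n,p)=(8,4)$, or if $n$ is odd.
\end{lemma}

\begin{proof}
It suffices to prove $(i)$ and to show that $H$ fixes $\tau$. Indeed, $G_X\subset H$, and $\tau'$ has the same group $H$ as $\tau$.

Let $n-p\le3$ and $\tau=*\alpha$. Then $u$ is, up to sign, the Hodge dual in $U$ of $\alpha|_U$, and $|X\lr\alpha|$ is constant on the sphere by \eqref{norm}. This excludes $n-p=1$. If $n-p=2$, then $\alpha$ is a multiple of a K\"ahler form and $H=\UU(\frac n2-1)$ fixes it. If $n-p=3$, then for orthonormal $X,Y$
$$|Y\lr X\lr\tau|^2=|\alpha|^2-|X\lr\alpha|^2-|Y\lr\alpha|^2+|Y\lr X\lr\alpha|^2.$$
Hence the spectrum of $(X\lr\alpha)^2$ does not depend on $X$. As $n\ge7$, \cite[Prop.~2.2, Thm.~2.6]{BMS} shows that $n=7$ and that $\alpha$ is a multiple of a $\G_2$-form. Then $H=\SU(3)$ fixes $\alpha$.

Let $(n,p)=(8,4)$. The form $\tau$ acts on the real half-spin modules $\Sigma^+$, $\Sigma^-$ by trace-free symmetric endomorphisms $a$, $b$. One of them vanishes exactly when $\tau$ is self-dual or anti-self-dual. Since $X\wedge(X\lr\tau)=\frac12(\tau-X^{-1}\tau X)$ in the Clifford algebra, the spectrum of $a-X^{-1}bX$ is independent of $X$.

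For unit spinors $s^\pm\in\Sigma^\pm$ there is a unique unit vector $X$ with $X\cdot s^+=s^-$, and it depends smoothly on $s^\pm$. So the largest eigenvalue of $a-X^{-1}bX$ is $\lambda_{\max}(a)-\lambda_{\min}(b)$, and every $X$ arises from a pair of eigenvectors for these two eigenvalues. Their multiplicities must therefore add up to at least $9$. The same holds for $\lambda_{\min}(a)$ and $\lambda_{\max}(b)$. As $18>16$, we get $a=0$ or $b=0$. Thus $*\tau=\pm\tau$, so $u$ determines $\beta$, and $P$ fixes $\tau$. The stabilizer of $\tau$ is then transitive on $S^7$, so it contains $\Sp(2)$. It also contains $H$.

Finally, if $n\ge9$ is odd, then $H=\SO(U)$ by Leonard's theorem, which is impossible for $4\le p<n$.
\end{proof}

From now on $n\ge10$ is even and $n\ne16$.

\section{Structure groups of odd-dimensional spheres}\label{top}

For $n=2^{4a+b}\cdot(\text{odd})$ with $0\le b\le3$, set $\rho(n):=8a+2^b$. In our dimensions $\rho(n)\le n/3$. By Adams \cite{Ad}, $S^{n-1}$ does not carry $\rho(n)$ independent vector fields. We also need the following part of \cite[Thm.~2.1]{CC}.

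\begin{theorem}[\v Cadek--Crabb]\label{cc}
Let $L$ be $\SO(l)$ with $l\ge4$, or $\SU(l)$ or $\Sp(l)$ with $l\ge2$, and let $\dim L<\dim\SO(n-1)$. A homomorphism $L\to\SO(n-1)$ which reduces the structure group of $S^{n-1}$ is conjugate to the standard inclusion. For $L=\SU(l)$, moreover, $16$ divides $n$ if $n-2l\ge6$, and $128$ divides $n$ if $n-2l\ge10$.
\end{theorem}

\begin{proposition}\label{factor}
There are a simple normal subgroup $K\subset H$ and an $H$-invariant orthogonal splitting $U=V_0\oplus E$ such that $K$ acts trivially on $E$, $d:=\dim V_0\ge n-\rho(n)$, and $(K,V_0)$ is one of the following:
\begin{itemize}
\item[(a)] $(\SO(d),\RM^d)$;
\item[(b)] $(\SU(k),\CM^k)$ with $k\ge4$, or $(\Sp(k),\HM^k)$ with $k\ge2$, and $\dim\so(E)<d$;
\item[(c)] $(\Spin(7),\RM^8)$, $(\Spin(9),\RM^{16})$ or $(\F_4,\RM^{26})$, with $\dim E\le3$, $7$ or $5$ respectively.
\end{itemize}
In particular $d\geq 8$, $d>n/2$ and $d>\dim E+2$.
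\end{proposition}

\begin{proof}
Set $\kappa:=n-1-\rho(n)$. By Adams' theorem, the clutching class $\chi\in\pi_{n-2}(\SO(n-1))$ of $S^{n-1}$ does not come from $\SO(\kappa)$. It does come from $\pi_{n-2}(H)$, which is the sum of the groups $\pi_{n-2}(K)$ over the simple factors $K$ of $H$. So $\chi$ is a sum of classes, one for each factor $K$ and each $K$-irreducible summand $V_0$ of $U$. Choose $(K,V_0)$ whose class $\chi_0$ does not come from $\SO(\kappa)$. Then $j:=d-\kappa\ge1$, and we claim that
\begin{equation}\label{frames}
\text{the $K$-orbit of each orthonormal $j$-frame in $V_0$ has dimension $\ge\kappa$.}
\end{equation}
Indeed, $\SO(d)/\SO(\kappa)$ is $(\kappa-1)$-connected. A smaller orbit would be null-homotopic in it, and $\chi_0$ would lift to $\SO(\kappa)$. (This refines \cite[Prop.~3.1]{CC}; for $j=1$ compare \cite[Cor.~3.2]{Le}.)

If $4\mid n$, then $\pi_{n-2}(\SO(n))=0$ by Bott periodicity, so $\pi_{n-2}(\SO(n-1))=\{0,\chi\}$ and $\chi_0=\chi$. If $4\nmid n$ and $j\ge2$, then $V_0=U$ has odd dimension, so $H=K$ and again $\chi_0=\chi$.

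If $j=1$, then $K$ is transitive on the sphere of $V_0$ by \eqref{frames}. As $d=n-\rho(n)\ge8$, the pair $(K,V_0)$ is in our list.

Let $j\ge2$, that is, $n-\rho(n)<d<n$. If $V_0$ is a representation of some $\SO(l)$, $\SU(l)$ or $\Sp(l)$, it is standard by Theorem \ref{cc}. This covers $\Spin(8)$, by triality. Otherwise we use that $\dim K\ge\kappa$, so that $d\le\kappa+\rho(n)\le\frac12(3\dim K+1)$. For $\Spin(l)$, Weyl's dimension formula leaves only the spin and half-spin modules with $l\le16$. Their dimensions $8,16,32,64,128$ never lie strictly between $n-\rho(n)$ and $n$. For $\G_2,\F_4,\E_6,\E_7,\E_8$ the bound leaves the real dimensions $7,14$; $26,52$; $54,78$; $112,133$; $248$. The condition $n-\rho(n)<d<n$ then gives the following possibilities.

\smallskip
1. $K=\F_4$, $d=26$, and $n=28$ or $32$. This is in (c).

\smallskip
2. Adjoint representations: $\F_4$ with $n=56$, $j=5$; $\E_6$ with $n=80$, $j=8$; $\E_7$ with $n=134$ or $136$, $j\le6$; $\E_8$ with $n=256$, $j=10$. These Lie algebras contain $\su(3)^2$, $\su(3)^3$, $\su(3)\oplus\su(6)$ and $\su(5)^2$ respectively. A $j$-frame in the first summand has a stabilizer of dimension greater than $j$, contradicting \eqref{frames}. (The case $n=134$, left open in \cite{BHJM,CLMS}, was first excluded in \cite{Ma,ZZ}.)

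\smallskip
3. $K=\E_6$, $V_0=\CM^{27}$, $n=64$, $j=3$. The subgroup $\Spin(9)$ fixes a complex plane, so some $3$-frame has an orbit of dimension at most $42<\kappa=51$.

\smallskip
4. $K=\E_6$, $V_0=\CM^{27}$, $n=56$. We argue as in \cite{SW}, with cohomology mod $2$. Let $P'\subset\SO(56)$ be an $\E_6$-subbundle over $S^{55}$. The standard primitive classes $x_i\in H^i(\SO(56))$ satisfy $\mathrm{Sq}^8x_{47}=x_{55}$, and $x_{55}$ is the pull-back of the generator of $H^{55}(S^{55})$. The ring $H^*(\E_6)$ is generated in degrees at most $23$ \cite{Ar}, and decomposable primitive classes are squares \cite[Prop.~4.21]{MM}. So $x_{47}$ vanishes on the fibre of $P'$. Hence it vanishes on $P'$, and so does $x_{55}$. But the only possible differential in the spectral sequence of $P'$ is a derivation which vanishes in degrees less than $54$. It is therefore zero, and $x_{55}$ survives, a contradiction.

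\smallskip
Thus $(K,V_0)$ is in the list. Let $E$ be the orthogonal complement of $V_0$ in $U$; it satisfies $\dim E<\rho(n)$. This gives the bounds in (c). In every case $K$ has no non-trivial representation of dimension at most $\dim E$. So $K$ acts trivially on $E$, and $H$ preserves the splitting.

It remains to check the inequality in (b), where $\dim E$ is odd. It is clear for $\dim E\le3$. Otherwise $8\mid n$, so $\chi_0=\chi$ and Theorem \ref{cc} applies to $\SU(d/2)\supset K$. If $\dim E$ is $5$ or $7$, then $n\ge32$ and $d\ge24>21$. If $\dim E\ge9$, then $128\mid n$, and $\dim\so(E)+\dim E\le\binom{\rho(n)}2<n-1$.
\end{proof}

\section{Proof of the classification}\label{alg}

We keep $K$, $V_0$, $E$ as in Proposition \ref{factor}. For $g\in P$, the space $V_0(gX):=gV_0$ depends only on $gX$, and these spaces form a distribution on $S^{n-1}$. The $K$-module $T$ is a quotient of $\so(U)/\kk$.

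Given an orthonormal basis $\{e_i\}$ of $E$, we write $\eta\in\so(U)$ as $\eta^V+\eta^E+\sum e_i\wedge Z_i$, with $\eta^V\in\so(V_0)$, $\eta^E\in\so(E)$ and $Z_i\in V_0$. Then
\begin{equation}\label{act}
\eta\cdot u=\eta^V\cdot u+\eta^E\cdot u+\sum_i\big(Z_i\wedge(e_i\lr u)-e_i\wedge(Z_i\lr u)\big).
\end{equation}

\subsection{The exceptional representations}

\begin{lemma}\label{exc}
Case {\rm(c)} of Proposition \ref{factor} does not occur.
\end{lemma}

\begin{proof}
The $K$-invariant forms on $V_0$ have degrees $0,4,8$, or $0,8,16$, or $0,9,17,26$, with one form in each degree up to scale. (In the last two cases they represent the cohomology of $\F_4/\Spin(9)$ and $\E_6/\F_4$.) The gaps exceed $\dim E$, so $u=\Theta\wedge\alpha$ with $\Theta\in\Lambda^qV_0$ and $\alpha\in\Lambda E$. Since $K$ is normal in $H$ and $V_0$ is absolutely irreducible, the annihilator of $\Theta$ in $\so(V_0)$ is $\kk$. In particular $0<q<d$.

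Choose each $e_i$ either in $\ker\alpha$ or orthogonal to it. For $Y\in V_0$ let $Z_i(Y)$ be the vectors in \eqref{act} for $\eta_Y$. By \eqref{first}, $Y\lr(\eta_Y\cdot u)=0$. The components of $V_0$-degree $q-2$ and $q$ of this equation give
$$Y\lr Z_i(Y)\lr\Theta=0\ \text{ if }e_i\in\ker\alpha,\qquad Y\lr(Z_i(Y)\wedge\Theta)=0\ \text{ if }e_i\perp\ker\alpha.$$

An endomorphism $Z$ satisfying the first equation for all $Y$ can be moved from any argument of $\Theta$ to any other. Since $q\ge3$ and $\Theta$ has no kernel, any two such endomorphisms commute. They form a $K$-invariant space, so $K$ preserves their joint eigenspaces in $V_0\otimes\CM$. Hence they are scalar.

The second equation reads $\la Y,ZY\ra\Theta=ZY\wedge(Y\lr\Theta)$. By irreducibility $\Theta$ is not divisible by any vector, so wedging with $ZY$ gives $\la Y,ZY\ra=0$. Thus $Z$ is skew-symmetric and $ZY\wedge(Y\lr\Theta)=0$. Summing over a basis gives $Z\cdot\Theta=0$, so the solutions $Z$ form an ideal of $\kk$. If it were $\kk$, the non-zero $(q-1)$-form $Y\lr\Theta$ would be divisible by all vectors in $\kk\cdot Y$. For generic $Y$ this space has dimension $7$, $15$ or $24$, which exceeds $q-1$. Hence $Z=0$.

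So there is $c\in E$ such that the $E$-component of $\eta_YY'$ is $\la Y,Y'\ra c$ for all $Y,Y'\in V_0$. This expression is the second fundamental form at $X$ of the distribution $V_0(\cdot)$, and $X$ was arbitrary. The distribution is therefore integrable, with complete totally umbilical leaves. These are round spheres $S^d$, and $P$ reduces their structure group to $K$. This contradicts Leonard's theorem.
\end{proof}

\subsection{The unitary and symplectic groups}

Let $W'$ be the sum of the non-trivial irreducible $K$-submodules of $W$.

\begin{lemma}\label{unit}
If $K=\SU(k)$, then all elements of $W'$ have $V_0$-degree $1$.
\end{lemma}

\begin{proof}
We complexify. With $\omega$ and $\Psi$ the K\"ahler form and the complex volume form of $V_0$, we have
$$u=\sum_i\omega^i\wedge u_{2i}+\Psi\wedge a+\bar\Psi\wedge\bar a,$$
with coefficients in $\Lambda E$. Recall that $\Lambda V_0$ is the sum of the irreducible modules $\omega^i\wedge\Lambda^{r,s}_0$, for $r+s+i\le k$, and that those of a given bidegree are pairwise non-isomorphic. We note two facts about $T$.
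\begin{itemize}
\item The modules $\Lambda_0^{r,s}$ with $rs\ne0$ do not occur in $T$, as they do not occur in $\so(U)/\kk$.
\item By \eqref{act}, elements of $T$ have components of bidegree $(r,0)$ only for $r\le2$ or $r\ge k-1$, and the latter come from $\Psi\wedge a$.
\end{itemize}

Let $b\in W'$ be isotypic, with a non-zero component in $\omega^i\wedge\Lambda_0^{r,s}\otimes\Lambda E$. Contract $b$ with vectors of $V_0$ of pure type, so that different bidegrees do not interfere. If $i\ge1$, both $\Lambda_0^{r+1,s}$ and $\Lambda_0^{r,s+1}$ appear in these contractions. This forces $r=s=0$, which is excluded for $b\in W'$. So $i=0$. If $rs\ne0$, then $\Lambda_0^{r-1,s}$ and $\Lambda_0^{r,s-1}$ appear, so $r=s=1$. If $s=0$, then $r<k$ and bidegree $(r-1,0)$ appears, so $r\le3$. The case $r=0$ is conjugate.

Suppose $b$ has a component of bidegree $(3,0)$. Since $p\ge4$, so does $e\lr b\in T$ for some $e\in E$. Hence $k=4$ and $a\ne0$, and the only other possible bidegree of $b$ is $(0,1)$. For suitable $Y\in V_0$, the form $Y\lr b=\eta\cdot u$ has a non-zero $(2,0)$-component and no $(0,2)$-component. The same then holds for $\eta^V$. Thus the $(1,3)$-component of $\eta\cdot u$ is $(\eta^{2,0}\cdot\bar\Psi)\wedge\bar a\ne0$. This is absurd, since $Y\lr b$ has $V_0$-degree at most $2$.

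Finally, write the part of $b$ of $V_0$-degree $2$ as $\sum\varphi_l\wedge\alpha_l$, with independent primitive $\varphi_l$ and $\alpha_l\in\Lambda^{p-2}E$. By \eqref{act}, $e\lr\alpha_l\in\CM u_2$ for all $e\in E$. As $p-2\ge2$, we get $\alpha_l=0$.
\end{proof}

Let now $K=\Sp(k)$. Let $J_1,J_2,J_3=J_1J_2$ be the complex structures on $V_0$ commuting with $K$, and let $\omega=(\omega_1,\omega_2,\omega_3)$ be their K\"ahler forms. For $x\in\RM^3$ put $J_x:=\sum x_cJ_c$ and $\omega_x:=\sum x_c\omega_c$. Let $\HH$ be the absolutely irreducible $K$-module of trace-free symmetric endomorphisms of $V_0$ commuting with the $J_c$. Then
$$\so(V_0)=\kk\oplus\{J_x\}\oplus\HH J,\qquad\HH J:=\bigoplus_c\HH J_c,$$
and $[\Phi J_x,J_y]=2\Phi J_{x\times y}$ for $\Phi\in\HH\oplus\RM$. The subspaces $\kk$ and $\HH J$ generate $\so(V_0)$.

We can write $u=Q(\omega)$, where $Q=\sum Q_r$ is a polynomial on $\RM^3$ with coefficients in $\Lambda E$ and $Q_r$ is homogeneous of degree $r$. We set
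$$v=(v_1,v_2,v_3):=\nabla Q_1\in\RM^3\otimes\Lambda^{p-3}E.$$
On $\HM^l$ the K\"ahler forms satisfy no relation of degree $r\le l$. Indeed, the component of degree $2$ along each of $r$ orthogonal quaternionic lines is the full polarization of the polynomial.

\begin{lemma}\label{symp}
If $K=\Sp(k)$, then $W'\subset(V_0\oplus\HH J)\otimes\Lambda E$.
\end{lemma}

\begin{proof}
The weights of $V_0\otimes\CM$ are $\pm\varepsilon_i$. Those of $T$ lie among $0$, $\pm\varepsilon_i$, and $\pm\varepsilon_i\pm\varepsilon_j$ with $i\ne j$. Expand a highest weight vector of $W'$, of weight $\lambda=\sum\lambda_i\varepsilon_i$, into monomials of weight vectors. If a monomial has a factor of weight $\mu$, then $\lambda-\mu$ is a weight of $T$.

If $\sum\lambda_i\ge2$, no factor has weight $-\varepsilon_i$, so the $V_0$-degree is $\sum\lambda_i\le3$. Since $p\ge4$, some factor lies in $E$. Hence $\lambda=\varepsilon_1+\varepsilon_2$, and the submodule lies in $\HH J\otimes\Lambda E$.

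If $\lambda=\varepsilon_1$, no factor has weight $-\varepsilon_1$. So for any equivariant map $b:V_0\to W'$, the form $b(\theta)$ has degree exactly $1$ along the quaternionic line through $\theta$. Fix $\theta\ne0$, let $F$ be this line, and let $V'$ be its orthogonal complement in $V_0$. For an orthonormal basis $\{Y_a\}$ of $F$ we have
$$b(\theta)=\sum_aY_a\wedge R(Y_a),$$
where $R(Y)=Y\lr b(\theta)$ is an $\Sp(k-1)$-invariant form on $V'\oplus E$. We must show that $R(Y)\in\Lambda E$.

\smallskip
\emph{Step 1.} Let $F'\subset V'$ be a quaternionic line. Let $A\in\kk$ vanish on $(F\oplus F')^\perp$ and exchange $F$ and $F'$ isometrically. Then $A\cdot b(\theta)=b(A\theta)$ has no component of $F'$-degree $3$.

The part of $F$-degree $2$ of this condition says that $R(Y)$ has no component of $F'$-degree $4$. As $F'$ is arbitrary, $R(Y)$ has $V_0$-degree at most $2k-2$. So it is a unique polynomial of degree at most $k-1$ in $\omega':=\omega|_{V'}$, which we also denote by $R(Y)$. On $F'$ we have $Z\wedge\omega_c=\pm*J_cZ$, with a fixed sign. The part of $F$-degree $0$ thus gives the polynomial identity
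\begin{equation}\label{fueter}
\sum_{a,c}J_cY_a\otimes\partial_cR(Y_a)=0.
\end{equation}

For $Y\in F$ write $R(Y)=\eta\cdot u$. We may average $\eta$ over $\Sp(k-1)$, and discard its components in $\kk$ and in $F\wedge E$ (the latter produces odd $F$-degree). Hence
$$\eta=J_x+J_w|_{V'}+B=(J_{x+w}+B)-J_w|_F,$$
where $x,w\in\RM^3$ and $B\in\so(E)$ depend linearly on $Y$. The components of $F$-degree $0$ and $2$ of $R(Y)=\eta\cdot u$ give, for $r\le k-1$,
\begin{equation}\label{grad}
R_r(Y)=(J_{x+w}+B)\cdot Q_r,\qquad\nabla R_r(Y)=2\,w(Y)\times\nabla Q_r.
\end{equation}

\smallskip
\emph{Step 2.} Assume that the maximal degree $r$ of the polynomials $R(Y)$ is positive. Let $\VV\subset\RM^3$ be the smallest subspace such that $\nabla Q_r$ takes values in $\VV\otimes\Lambda E$. It is non-zero by \eqref{grad}.

\emph{The map $Y\mapsto w(Y)$ has rank at least $2$.} Otherwise $R_r(Y)=\la Y,Y_0\ra S$ for some $Y_0\ne0$ and some polynomial $S\ne0$, and \eqref{fueter} gives $\nabla S=0$.

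\emph{We have $\VV\ne\RM^3$.} Identify $F$ with $\HM$, so that the $J_c$ are left multiplications, and put $w_a:=w(Y_a)\in\mathrm{Im}\,\HM$. By \eqref{fueter} and \eqref{grad}, $\sum w_ayY_a=y\sum w_aY_a$ for $y\in\VV$. If $\VV=\RM^3$, this holds for all $y\in\HM$. Since $\HM\otimes_\RM\HM\simeq\mathrm{End}_\RM(\HM)$, we get $\sum w_a\otimes Y_a\in1\otimes\HM$, that is, $w=0$.

\emph{We have $r=1$.} The curl of \eqref{grad} gives $(\mathrm{Hess}\,Q_r)w=(\Delta Q_r)w$ for all $w$ in a plane. In a suitable orthonormal basis, $\mathrm{Hess}\,Q_r=\Delta Q_r\cdot\mathrm{diag}(1,1,-1)$. The symmetry of third derivatives shows that $\Delta Q_r$ is constant. For $r\ge2$ this would give $r=2$ and $\VV=\RM^3$.

Thus $0\ne v\in\VV\otimes\Lambda E$, and $\ell:=\{y\ |\ y\times\VV\subset\VV\}$ is a line. By \eqref{grad}, $2x\times v+B\cdot v=0$, so $x(Y)\in\ell$.

\smallskip
\emph{Step 3: $u$ has $V_0$-degree at most $2$.} Let $\an\subset\so(V_0)\oplus\so(E)$ be the annihilator of the part of $u$ of $V_0$-degree at least $4$. It is a subalgebra containing $\kk$, and it contains $\eta$ because $r=1$. We have
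$$\eta=(J_z+B)+\Phi_0J_w,\qquad z:=x+(1-\tfrac1k)w,\qquad 0\ne\Phi_0\in\HH.$$
By $K$-invariance, $J_z+B\in\an$, and $w$ belongs to $\XX:=\{y\ |\ \HH J_y\subset\an\}$. Taking brackets gives $z\times\XX\subset\XX$.

If $\XX$ were a plane, then $z\in\XX^\perp$. All $w(Y)$ would lie in $\XX\cap(\ell+\XX^\perp)$, which has dimension at most $1$. So $\XX=\RM^3$ and $\so(V_0)\subset\an$. The part of $u$ in question is thus divisible by $\vol_{V_0}$. It vanishes, since $v\ne0$ implies $p-1\le\dim E+2<d$.

\smallskip
\emph{Step 4.} By Step 3 and \eqref{act}, the part of $V_0$-degree $3$ of any element of $T$ is a sum of terms $Z\wedge\omega_y\wedge\alpha$ with $Z\in V_0$, $y\in\VV$ and $\alpha\in\Lambda E$. Apply this to $e\lr b(\theta)$ for $e\in E$, contract with $Y\in F$, and take the part of $F$-degree $0$. We obtain $e\lr(w(Y)\times v)\in\VV\otimes\Lambda E$ for all $e$. As $v$ has degree $p-3\ge1$, it follows that $w(Y)\times v\in\VV\otimes\Lambda E$. So $w(Y)\in\ell$ for all $Y$, which contradicts Step 2.
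\end{proof}

\subsection{Invariance and transitivity}

\begin{proposition}\label{fix}
The group $K$ fixes $\tau$.
\end{proposition}

\begin{proof}
Let $\tau_q$ be the component of $\tau$ of $V_0$-degree $q$. Summing \eqref{norm} over a basis of $V_0$ gives $\sum q|\tau_q|^2=\frac{dp}n|\tau|^2>2|\tau|^2$. So we can fix $q\ge3$ with $\tau_q\ne0$.

In case (a), either $u\in\Lambda E$ or $u\in\vol_{V_0}\wedge\Lambda E$. In the first case $T$ has $V_0$-degree at most $1$. Then $\tau$ has $V_0$-degree at most $2$ by \eqref{first}, which we just excluded. In the second case $T$ has only the $V_0$-degrees $d-1$ and $d$. Then $\beta$ has only the $V_0$-degrees $0$ and $d$, and is $K$-invariant.

In case (b), Lemmas \ref{unit} and \ref{symp} give $\tau=\tau^K+\beta_1+\beta_2$. Here $\tau^K$ is $K$-invariant, $\beta_1\in V_0\otimes\Lambda^{p-1}E$, and $\beta_2\in\HH J\otimes\Lambda^{p-2}E$ is present only for $K=\Sp(k)$.

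Assume $\beta_2\ne0$. Then $4\le q\le p\le\dim E+2<d$. Choose a basis $\{\Phi_s\}$ of $\HH$ and write $\beta_2=\sum\Phi_sJ_c\wedge\alpha_{s,c}$. For $e\in E$ let $\sum\Phi_sJ_{x_s(e)}$ be the component of $\eta_e$ in $\HH J$. By \eqref{first},
\begin{equation}\label{cross}
e\lr(\alpha_{s,1},\alpha_{s,2},\alpha_{s,3})=2\,x_s(e)\times v.
\end{equation}
By \eqref{second} and Lemma \ref{symp}, the part of $V_0$-degree $q$ of $(X\wedge e+\eta_e)\cdot\tau$ is $K$-invariant. The form $\tau_q$ is $K$-invariant and $\tau_{q\pm1}=0$, so $\eta_e^V\cdot\tau_q$ is $K$-invariant. By Schur's lemma, every $x_s(e)$ lies in $\{y\ |\ \HH J_y\cdot\tau_q=0\}$. This is a proper subspace of $\RM^3$, because $\tau_q$ is not $\SO(V_0)$-invariant. So we may assume that $x_s(e)=(x^1,x^2,0)$ for all $s$ and $e$. Then
$$x_s(e)\times v=(x^2v_3,\ -x^1v_3,\ x^1v_2-x^2v_1).$$
Counting independent contractions in \eqref{cross} gives $\alpha_{s,1}=\alpha_{s,2}=0$. For an index $s$ with $\alpha_{s,3}\ne0$, it also shows that $p=4$ and that $x_s(E)$ is the whole plane. Hence $v_3=0$.

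Now $q=4$ and $\tau_4=C(\omega)$ for a quadratic form $C\ne0$ on $\RM^3$. By \eqref{first} and \eqref{act}, for $Y\in V_0$,
$$\sum_cJ_cY\wedge\partial_cC(\omega)=Y\lr\tau_4\in V_0\wedge\omega_1+V_0\wedge\omega_2.$$
The component of degree $1$ along the quaternionic line through $Y$ shows that $\partial_3C=0$. Therefore $0=\Phi J_1\cdot\tau_4=2\Phi J_3\wedge\partial_2C(\omega)$ for all $\Phi\in\HH$. The form $\partial_2C(\omega)$ is zero or symplectic, and wedging with a symplectic form is injective on $\Lambda^2V_0$. So $\partial_2C=0$, and likewise $\partial_1C=0$. This contradiction proves $\beta_2=0$.

For $Y\in V_0$, the form $Y\lr\beta_1$ is the part of $V_0$-degree $0$ of $Y\lr\tau$. Hence
$$|Y\lr\beta_1|^2=|Y\lr\tau|^2-|Y\lr\tau^K|^2.$$
By \eqref{norm} this quadratic form is $K$-invariant, so $Y\mapsto Y\lr\beta_1$ is either zero or injective. By \eqref{first} and \eqref{act}, its image lies in $\so(E)\cdot u_0$, where $u_0$ is the component of $u$ in $\Lambda E$. Since $\dim\so(E)<d$, we conclude that $\beta_1=0$.
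\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
By Lemma \ref{low}, only even $n\ge10$ remain. Let $\hat G$ be the identity component of the stabilizer of $\tau$, with Lie algebra $\gl$. Proposition \ref{fix} applies to $g^{-1}\tau$ for every $g\in P$. So $A\mapsto A\cdot\tau$ is a $K$-equivariant map from $\mm$ to the $K$-invariant forms, and the non-trivial irreducible submodules of $\mm$ lie in $\gl$. Since $\mm\cdot X=U$, we get $V_0\subset\gl\cdot X$. In the same way,
\begin{equation}\label{tangent}
V_0(\xi)\subset\gl\cdot\xi,\qquad\forall\ \xi\in S^{n-1}.
\end{equation}

Suppose that $\hat G$ is not transitive on the sphere. Then $N:=(\gl\cdot X)^\perp$ has dimension at least $2$, and $K$ fixes it pointwise. For $\xi\in N$, the second fundamental form $(AX,A'X)\mapsto\la A\xi,A'X\ra$ of the orbit is symmetric and $K$-invariant. By Schur's lemma, $\la A\xi,Y\ra=\lambda(\xi)\la AX,Y\ra$ for all $A\in\gl$ and $Y\in V_0$, where $\lambda$ is linear on $N$. A unit vector $\xi\in\ker\lambda$ thus satisfies $\gl\cdot\xi\perp V_0$. On the other hand, $K$ fixes $\xi$ and $\tau$, so it preserves $V_0(\xi)$. As $d>n/2$, this forces $V_0(\xi)=V_0$, contradicting \eqref{tangent}.

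So $\hat G$ is transitive. Since $\hat G\ne\SO(n)$, $n\ge10$ and $n\ne16$, it has a normal subgroup $\SU(m)$ or $\Sp(m)$. This subgroup contains a group $G$ as in $(i)$. From $K\subset\hat G_X\subset H$ we see that $K$ is normal in $\hat G_X$. Since $d\ge8$, it is the factor $\SU(m-1)$ or $\Sp(m-1)$. Hence $G_X\subset K$, and $(ii)$ is Proposition \ref{fix} applied to $\tau'$.
\end{proof}

\section{Killing forms on negatively curved manifolds}

Let $(M^n,g)$ be a connected Riemannian manifold. A $p$-form $\tau$ is \emph{Killing} if
$$\nabla_X\tau=X\lr\sigma,\qquad\forall\ X\in TM,\qquad\text{where }\sigma:=\tfrac1{p+1}d\tau.$$
In that case $\dot\gamma\lr\tau$ is parallel along every geodesic $\gamma$. We begin with a local statement.

\begin{proposition}\label{local}
Let $n\ne16$ and $p\ge4$. A Killing $p$-form which is a generalized vector cross product at every point is parallel.
\end{proposition}

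\begin{proof}
We may assume $p<n$. Fix $x\in M$, set $V:=T_xM$, and let $G$ be the group given by Theorem \ref{class} for $\tau_x$. Let $X\in V$ be a unit vector. Transporting $\tau$ back to $x$ along the geodesic with initial velocity $X$ gives a curve of generalized vector cross products $\tau_t$ with $X\lr\tau_t=X\lr\tau_x$. They are $G_X$-invariant by Theorem \ref{class}\,$(ii)$. Hence so is their derivative $X\lr\sigma$.

The group $G$ is generated by subgroups $S\simeq\SU(2)$, each acting trivially on the orthogonal complement of some $4$-plane $F$. For $A$ in the Lie algebra of $S$ and $X\perp F$, we get $X\lr(A\cdot\sigma)=0$. Thus $A\cdot\sigma\in\Lambda^{p+1}F=0$, and $\sigma$ is $G$-invariant.

The group $\Sp(m)$ fixes no form of odd degree, and $\G_2$ fixes no $5$-form. So $\sigma=0$ at $x$ in these cases.

Let $G=\SU(m)$ with $m$ odd, and assume $\sigma\ne0$ at $x$. Then $m=p$ or $m=p+1$, so $m=2i+1$ with $i\ge2$. Any two points of $M$ are joined by a broken geodesic, so the orbit of $X\lr\tau$ does not depend on the point. Differentiating along a curve with $X$ parallel yields
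$$X\lr Y\lr\sigma\in\so(V)\cdot(X\lr\tau),\qquad\forall\ Y\in V.$$
Restrict both sides to the complex hyperplane $L:=\{X,JX\}^\perp$.

If $m=p+1$, then $\tau$ is a multiple of $\omega^i$, and the right side only has types $(i,i-1)$ and $(i-1,i)$. For $0\ne Y\in L$, the left side is non-zero of type $(m-2,0)+(0,m-2)$.

If $m=p$, the right side only has types $(m-1,0)$, $(m-2,1)$ and their conjugates. For $Y=JX$, the left side is non-zero of type $(i,i)$. Both cases are impossible, since $i\ge2$.
\end{proof}

The bound $p\ge4$ is sharp, as strict nearly K\"ahler $6$-manifolds and nearly parallel $\G_2$-manifolds show (cf. \cite{BMS,Se}).

\begin{corollary}\label{dense}
Let $M$ be complete, of dimension $n\ne16$. If the geodesic flow has a dense orbit in the unit tangent bundle, then every Killing form of degree $p\ge4$ is parallel.
\end{corollary}

\begin{proof}
The $\OO(n)$-orbit of $X\lr\tau$ is constant along the dense orbit, hence for all unit tangent vectors by continuity. So either $\tau=0$ or Proposition \ref{local} applies.
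\end{proof}

The hypothesis holds for compact manifolds with Anosov geodesic flow, in particular in negative curvature \cite{An}. It also holds for compact rank one manifolds of non-positive curvature \cite{Ba}. We arrive at our main result.

\begin{theorem}\label{main}
Let $(M^n,g)$ be a compact Riemannian manifold with negative sectional curvature and $n\ne16$. Then every Killing form on $M$ is parallel.
\end{theorem}

\begin{proof}
Degree $0$ is trivial and degree $1$ is Bochner's theorem. Degrees $2$ and $3$ are \cite[Prop.~4.2, Thm.~4.4]{BMS}. All higher degrees are covered by Corollary \ref{dense}.
\end{proof}

\begin{corollary}\label{hol}
Let $M$ be as in Theorem \ref{main}, and let $\tau\ne0$ be a Killing $p$-form with $0<p<n$. Then the universal cover of $M$ is K\"ahler or quaternion-K\"ahler. The lift of $\tau$ is a constant multiple of a power of the K\"ahler form or of the fundamental $4$-form, respectively. In particular, $p$ is even.
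\end{corollary}

\begin{proof}
The universal cover is irreducible and not Ricci-flat, and it has rank one if it is symmetric. Since $n\ne16$, its holonomy is $\SO(n)$, $\UU(m)$ or $\Sp(m)\Sp(1)$ \cite[Ch.~10]{Be}. The invariant forms of these groups in degrees $0<p<n$ are those in the statement.
\end{proof}

\begin{remark}\label{sixteen}
For $n=16$, the argument of Lemma \ref{low} still applies when $p\ge13$. So Theorem \ref{main} holds there for $p\le3$ and for $p\ge13$. We have not settled the remaining degrees. Since $\rho(16)=9$, the space $V_0$ may have dimension $7$ or $8$, and $K$ may act non-trivially on $E$. This happens for the $\Spin(9)$-invariant $8$-form, so Theorem \ref{class}\,$(i)$ would need at least one more case.
\end{remark}

\end{document}
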